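\documentclass[reqno]{amsart}
\usepackage[margin=1.0in]{geometry}
\usepackage{amssymb,mathrsfs,enumerate,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\sL}{\mathscr L}
\newcommand{\sI}{\mathscr I}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\mC}{\mathbb C}
\newcommand{\mE}{\mathbb E}
\newcommand{\mH}{\mathbb H}
\newcommand{\mS}{\mathbb S}
\newcommand{\mW}{\mathbb W}
\newcommand{\bC}{\mathbf C}
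\newcommand{\bb}{\mathbf b}
\newcommand{\ff}{\mathbf f}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm e}
\newcommand{\dif}{\mathrm d}
\newcommand{\jz}{\langle z\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\allowdisplaybreaks

\begin{document}

\title{Singular kinetic equations via a variable damping}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60H15; 35R60}

\begin{abstract}
We give a short and self-contained proof of the theorem of Hao, Zhang, Zhu and Zhu on the global well-posedness of linear kinetic equations on $\R^{2d}$ whose drift is a polynomially growing distribution of regularity $-\alpha$, $\alpha\in(\frac12,\frac23)$. A damping term that grows at infinity turns the equation into a contraction on one weighted space. The damping is then removed by summing a series of positive operators. No localization and no separate unweighted theory are needed. The argument allows the drift to grow with exponent $1-\alpha$, where the original exponent is below $\frac1{38}$, and it shows that the solution is a locally Lipschitz function of the data.
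\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the linear kinetic equation
\begin{equation}\label{PDE}
\sL u:=(\partial_t-\Delta_v-v\cdot\nabla_x)u=b\cdot\nabla_vu+f,\qquad u(0)=\varphi,
\end{equation}
on $[0,T]\times\R^{2d}$. The drift $b$ and the source $f$ are distributions in $z=(x,v)$ of regularity $-\alpha$, where $\alpha\in(\frac12,\frac23)$, and they may grow polynomially. Regularity refers to the scaling of $\sL$, in which $t,x,v$ have degrees $2,3,1$.

Two obstacles prevent a direct fixed point argument. The inverse $\sI$ of $\sL$ gains two derivatives, so $\nabla_vu$ has regularity $1-\alpha<\alpha$ and the product $b\cdot\nabla_vu$ has no classical meaning. In addition, every multiplication by $b$ worsens the growth at infinity, so the Picard map preserves no polynomially weighted space.

Hao, Zhang, Zhu and Zhu \cite{HZZZ} overcame both obstacles. They adapted the paracontrolled calculus of \cite{GIP} to $\sL$ and combined it with the localization method of \cite{ZZZ}. Their main result is \cite[Theorem 1.1]{HZZZ}, stated in full as \cite[Theorem 4.7]{HZZZ}; we use the numbering of the arXiv version of August 2021. From it they derive applications to a nonlinear Fokker--Planck equation and to a martingale problem. Our purpose is to prove the main result by a shorter route. We do not revisit the applications.

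\subsection{Main results}

Fix $T>0$, $\alpha\in(\frac12,\frac23)$, $\gamma>1+\alpha$ and exponents
\begin{equation}\label{kappa}
0\le\kappa_1\le1-\alpha,\qquad\kappa_2\in\R,\qquad\kappa_3\ge\kappa_2+13\kappa_1.
\end{equation}
Put
$$
\jz:=\big((1+|x|^2)^{1/3}+1+|v|^2\big)^{1/2},\qquad\rho_i:=\jz^{-\kappa_i}.
$$
The spaces $\bC^s_a(\rho)$, $\mC^s_{T,a}(\rho)$, $\mS^{2-\alpha}_{T,a}(\rho)$ and the resonant product $\circ$ are those of \cite{HZZZ}, and are recalled in Section \ref{sec2}.

An \emph{enhanced drift} is a pair $\bb=(b,\Xi)$ of $\R^d$-valued distributions, and an \emph{enhanced source} is a pair $\ff=(f,\Theta)$ of scalar ones, for which
$$
\|\bb\|:=\|b\|_{\mC^{-\alpha}_{T,a}(\rho_1)}+\|\Xi\|_{\mC^{1-2\alpha}_{T,a}(\rho_1^2)},\qquad
\|\ff\|:=\|f\|_{\mC^{-\alpha}_{T,a}(\rho_2)}+\|\Theta\|_{\mC^{1-2\alpha}_{T,a}(\rho_1\rho_2)}
$$
are finite. Here $\Xi_l$ and $\Theta$ play the roles of $b\circ\nabla_v\sI b_l$ and $b\circ\nabla_v\sI f$. We call $\bb$ \emph{smooth} if $b\in L^\infty_TC^\infty_b$ and $\Xi_l=b\circ\nabla_v\sI b_l$ for each $l$. We call $\bb$ \emph{renormalized} if it is a limit of smooth enhanced drifts.

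\begin{theorem}\label{main}
Assume \eqref{kappa}. Let $\bb$ be a renormalized drift with $\|\bb\|<\ell$, let $\ff$ be an enhanced source, and let $\varphi\in\bC^\gamma_a(\rho_2)$. Then \eqref{PDE} has a paracontrolled solution $u\in\mS^{2-\alpha}_{T,a}(\rho_3)$ in the sense of Definition \ref{def}. It is unique among paracontrolled solutions with arbitrary polynomial weights, and
\begin{equation}\label{bound}
\|u\|_{\mS^{2-\alpha}_{T,a}(\rho_3)}\le CD,\qquad D:=\|\varphi\|_{\bC^\gamma_a(\rho_2)}+\|\ff\|,
\end{equation}
where $C=C(T,d,\alpha,\gamma,\kappa_i,\ell)$. If $u'$ is the solution for a second set of data $(\bb',\ff',\varphi')$ satisfying the same hypotheses, then
\begin{equation}\label{stab}
\|u-u'\|_{\mS^{2-\alpha}_{T,a}(\rho_3)}\le C\Big(\|\varphi-\varphi'\|_{\bC^\gamma_a(\rho_2)}+\|\ff-\ff'\|+D\|\bb-\bb'\|\Big).
\end{equation}
\end{theorem}

\begin{corollary}\label{approx}
In the setting of Theorem \ref{main}, let $\kappa_1>0$. Suppose that smooth drifts $\bb_n$ converge to $\bb$, that $f_n\in L^\infty_TC^\infty_b$, and that $(f_n,b_n\circ\nabla_v\sI f_n)$ converges to $\ff$. Let $\varphi_n\in C_b^\infty$ be bounded in $\bC^\gamma_a(\rho_2/\rho_1)$ and converge locally uniformly to $\varphi$. Then the classical solutions for $(b_n,f_n,\varphi_n)$ converge to $u$ in $\mS^{2-\alpha}_{T,a}(\rho_3)$.
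\end{corollary}

\begin{remark}
With $\vartheta=9/(2-3\alpha)>18$, the hypotheses of \cite[Theorems 1.1 and 4.7]{HZZZ} are
$$
0<\kappa_1\le\tfrac1{2\vartheta+2},\qquad\kappa_3=\kappa_2+(2\vartheta+1)\kappa_1,\qquad\varphi\in\bC^\gamma_a(\rho_2/\rho_1),
$$
together with $b\in\mathbb B^\alpha_T(\rho_1)$ and $(b,f)\in\mathbb B^\alpha_T(\rho_1,\rho_2)$. The first three imply \eqref{kappa} and $\varphi\in\bC^\gamma_a(\rho_2)$. The last two supply a renormalized drift and an enhanced source, whose norms are controlled by the quantities $\ell^b_T(\rho_1)$ and $\mathbb A^{b,f}_{T,\infty}(\rho_1,\rho_2)$ used there. Thus we recover existence, uniqueness, the a priori bound and the convergence of approximations, under weaker assumptions. Section 4 of \cite{HZZZ} also carries an auxiliary constant damping $\lambda$, which is set to zero in the proof of Theorem 4.7 there and is absent from \eqref{PDE}.
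\end{remark}

\subsection{Sketch of proofs and structure of the paper}

Near a point $z$ and at scale $r$, the strength of the drift relative to the diffusion is $r^{1-\alpha}\jz^{\kappa_1}$. This is small for $r\le1/\Lambda(z)$, where
\begin{equation}\label{Lambda}
\Lambda(z):=M\jz^{\kappa_1/(1-\alpha)}
\end{equation}
and $M$ is large. We suppress the larger scales by adding $\Lambda^2U$ to both sides of the equation for $U=u-F$, where $F$ is the solution for $b=0$. The proof then has two parts.

First, the damped equation is solved by a contraction in one weighted space (Proposition \ref{damped}). No weight is lost, since the damping pays for the growth of $b$. The contraction is linear in $\bb$, so the dependence on the data comes for free.

Second, the original equation becomes $U=U_0+\Pi U$, where formally
$$
\Pi=(\sL-b\cdot\nabla_v+\Lambda^2)^{-1}\Lambda^2.
$$
The operator $\Pi$ is not small, but it is positive. One more application of the first part gives a function $\Psi\asymp\jz^p$ with $\Pi(\Lambda^{-2}\Psi)\le\Psi-\Pi\Psi$. The series $\sum_i\Pi^i(\Lambda^{-2}\Psi)$ is therefore dominated by a telescoping one. This yields existence, uniqueness and the polynomial bound together (Proposition \ref{series}).

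Section \ref{sec2} contains three elementary estimates for Littlewood--Paley blocks. In Section \ref{sec3} we observe that a block of the kinetic semigroup is a test against one rescaled Schwartz function. This replaces the frequency decomposition and the semigroup commutator estimates of \cite[Section 3]{HZZZ}. Section \ref{sec4} carries out the two parts above. We do not need the localization of renormalized pairs and of paracontrolled solutions, the unweighted well-posedness theorem, or the characterizations of weighted spaces in \cite{HZZZ}. No lemma of that paper is used.

\subsection{Further relevant literature}

Paracontrolled solutions go back to Gubinelli, Imkeller and Perkowski \cite{GIP} and rest on Bony's decomposition \cite{Bony}. Lemma \ref{freeze} is a weighted form of an estimate in \cite{GIP}. Freezing a coefficient at a base point and testing the error against rescaled functions is the viewpoint of Hairer \cite{Hai}, extended to hypoelliptic operators by Mayorcas and Singh \cite{MS}. Non-degenerate equations with drifts of the present regularity were solved in \cite{DD,CC}.

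Growth at infinity has been treated by time-dependent exponential weights \cite{HL}, by frequency cut-offs that depend on the position \cite{GH,SZZ}, and by localization \cite{ZZZ,HZZZ,CHZ}. The position-dependent scale \eqref{Lambda} is in the spirit of \cite{GH}. A large \emph{constant} damping, removed afterwards by the maximum principle, is used for bounded drifts in \cite{ZZZ}. This is the closest precursor of our argument. Chen, Hao and Zhang \cite{CHZ} treat all $\alpha<1$ under a condition on $\mathrm{div}_vb$, and the growth threshold $1-\alpha$ appears in their theorem on the associated SDE.

Correcting a function by the solution of a Kolmogorov equation is Zvonkin's device \cite{Zv}. In \cite[Section 5]{HZZZ} it is applied to a polynomial weight in order to deduce moment bounds from the main theorem. Here the order is reversed. Summing positive operators against a Lyapunov function follows the classical pattern of minimal solutions and non-explosion tests \cite{Kato,Kh}. What appears to be new is the use of a growing damping to connect these ideas.

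\subsection{Notations and conventions}

From now on $\nabla:=\nabla_v$ and
$$
\delta:=1-\alpha,\qquad\text{so that}\qquad\tfrac13<\delta<\alpha<2\delta<1.
$$
We may assume $\gamma<2$. A \emph{weight} is a function $h=c\jz^p$ with $c>0$ and $p\in\R$. Each argument below involves only finitely many exponents $p$, and they do not depend on $M$. Constants in $\lesssim$ may depend on $T,d,\alpha,\gamma$ and on a bound for these exponents, but never on the prefactor $c$. The same holds for the exponent $n$, which may change from line to line. All time-dependent objects are measurable in time.
$$
\begin{tabular}{c|c}\toprule
$a=(3,1)$, \quad $r^az=(r^3x,rv)$ & $|z|_a=|x|^{1/3}+|v|$\\\midrule
$\Gamma_\tau z=(x+\tau v,v)$ & $\psi_r(z)=r^{-4d}\psi(r^{-a}z)$, \quad $0<r\le2+\sqrt T$\\\midrule
$\|G\|_h=\sup_{t,z}|G(t,z)|/h(z)$ & $\|\psi\|$: a fixed Schwartz norm of high order\\\bottomrule
\end{tabular}
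$$

\section{Preliminaries}\label{sec2}

\subsection{Weighted anisotropic spaces}

We have $|\langle z+y\rangle-\jz|\le|y|_a$ and $|v\cdot\nabla_x\jz|\le1$. Hence every weight satisfies
\begin{equation}\label{weight}
|h(\Gamma_\tau z+y)-h(z)|\lesssim h(z)(|\tau|+|y|_a)(1+|y|_a)^n,\qquad|\tau|\le T.
\end{equation}
We use this without comment to move weights from one point to another. Direct differentiation gives
\begin{equation}\label{weight2}
|\sL h|\lesssim h,\qquad|\nabla h|+|\nabla_z\nabla h|+|v\cdot\nabla_x\nabla h|\lesssim h/\jz.
\end{equation}

Let $\phi_{-1}\ge0$ be smooth and even, equal to $1$ for $|\zeta|_a\le\frac12$ and to $0$ for $|\zeta|_a\ge\frac23$. For $j\ge0$ put $\phi_j(\zeta)=\phi_{-1}(2^{-(j+1)a}\zeta)-\phi_{-1}(2^{-ja}\zeta)$. Let $\cR_j$ be the Fourier multiplier with symbol $\phi_j$, and let $S_j=\sum_{i<j}\cR_i$. Define
$$
\|G\|_{s,h}:=\sup_{j\ge-1}2^{js}\|\cR_jG\|_h.
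$$
For $h=1/\rho$ this is the norm of $\mC^s_{T,a}(\rho)$, or of $\bC^s_a(\rho)$ when $G$ does not depend on time. Since $\cR_j$ is a convolution with a rescaled Schwartz function, we have Bernstein's inequality
\begin{equation}\label{Bern}
\|\nabla_x^l\nabla^k\cR_jG\|_h\lesssim2^{j(3l+k)}\|\cR_jG\|_h\lesssim2^{j(3l+k)}\|G\|_h.
\end{equation}
The kinetic H\"older space $\mS^{2-\alpha}_{T,a}(1/h)$ is normed, up to equivalence, by the following expression with the term $k=1$ omitted:
$$
\tn u_h:=\|u\|_{2-\alpha,h}+\sum_{k=0,1}\ \sup_{0<\tau\le t\le T,\ z}\frac{|\nabla^ku(t,z)-\nabla^ku(t-\tau,\Gamma_\tau z)|}{h(z)\,\tau^{(2-\alpha-k)/2}}.
$$
We shall estimate the stronger norm $\tn\cdot_h$.

\begin{lemma}\label{Taylor}
Let $s\in(1,2)$ and $\|u\|_{s,h}\le1$. Then $|u|+|\nabla u|\lesssim h$, and for $y=(y_x,y_v)$,
$$
|u(z+y)-u(z)-y_v\cdot\nabla u(z)|+|y|_a|\nabla u(z+y)-\nabla u(z)|\lesssim h(z)|y|_a^s(1+|y|_a)^n.
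$$
\end{lemma}

\begin{proof}
The first claim follows from \eqref{Bern}, and it implies the second for $|y|_a\ge1$. For $|y|_a\le1$, Taylor's formula and \eqref{Bern} bound the contribution of $\cR_ju$ by $Ch(z)2^{-js}\min\{(2^j|y|_a)^2,2^j|y|_a\}$. Now sum over $j$.
\end{proof}

In particular, a set of functions that is bounded for $\tn\cdot_h$ is locally equicontinuous in $(t,z)$, and so is the set of their $v$-gradients.

\subsection{Paraproducts and test functions}

Bony's decomposition is $wV=w\prec V+w\circ V+w\succ V$, where
$$
w\prec V=V\succ w=\sum_jS_{j-1}w\,\cR_jV,\qquad w\circ V=\sum_{|i-j|\le1}\cR_iw\,\cR_jV.
$$
The Fourier transforms of $\cR_jV$ and $S_{j-1}w\,\cR_jV$ are supported in $\cA_j$, where $\cA_{-1}=\{|\zeta|_a\le1\}$ and $\cA_j=\{2^j/6\le|\zeta|_a\le2^{j+1}\}$ for $j\ge0$. Both functions are annihilated by $\cR_i$ when $|i-j|>3$.

\begin{lemma}\label{test}
Fix $z$ and $\sigma\in(0,1)$. Suppose that $\widehat G_j$ is supported in $\cA_j$ and that
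$$
|G_j(z-y)|\le2^{j\sigma}(1+2^j|y|_a)(1+|y|_a)^n\quad\text{for all }y\text{ and }j\ge-1.
$$
Then $\sum_j|\psi_r*G_j(z)|\lesssim\|\psi\|r^{-\sigma}$ for every Schwartz function $\psi$. In particular,
\begin{equation}\label{test1}
|\psi_r*G|\lesssim\|\psi\|\,\|G\|_{-\sigma,h}\,h\,r^{-\sigma}.
\end{equation}
\end{lemma}

\begin{proof}
If $j\ge0$ and $2^jr\ge1$, multiplying $\widehat\psi$ by $1-\phi_{-1}((2^jr/6)^{-a}\,\cdot)$ does not change $\psi_r*G_j$. This factor has bounded derivatives and vanishes for $|\zeta|_a\le2^jr/12$. So the modified function $\tilde\psi$ satisfies
$$
\int|\tilde\psi(y)|(1+|y|_a)^{n+1}\dif y\lesssim\|\psi\|(1+2^jr)^{-2}.
$$
For the other $j$ this holds with $\tilde\psi=\psi$. Hence $|\psi_r*G_j(z)|\lesssim\|\psi\|2^{j\sigma}(1+2^jr)^{-1}$, and the sum is $O(\|\psi\|r^{-\sigma})$. Taking $G_j=\cR_jG$ gives \eqref{test1}.
\end{proof}

\begin{lemma}\label{freeze}
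Suppose that $|w|\le h$ and $|w(z+y)-w(z)|\le h(z)|y|_a^\delta$ for $|y|_a\le1$. Then
\begin{gather}
|S_{j-1}w(z-y)-w(z)|\lesssim h(z)(2^{-j}+|y|_a)^\delta(1+|y|_a)^n,\qquad|\cR_jw|\lesssim2^{-j\delta}h,\label{fr1}\\
|\cR_j(w\prec V)-w\,\cR_jV|\lesssim2^{-j(s+\delta)}hh'\,\|V\|_{s,h'}\qquad(s\in\R).\label{fr2}
\end{gather}
\end{lemma}

\begin{proof}
The increment bound extends to all $y$ at the cost of a factor $C(1+|y|_a)^n$. For $j\ge0$ the operator $S_j$ is a convolution at scale $2^{-j}$ with a Schwartz function of integral one, and $S_j=0$ for $j<0$. Together with $\cR_j=S_{j+1}-S_j$ this gives \eqref{fr1}. At a point $z$, the difference in \eqref{fr2} equals
$$
\sum_{|i-j|\le3}\cR_j\big[(S_{i-1}w-w(z))\,\cR_iV\big](z),
$$
and \eqref{fr1} applies to each term.
\end{proof}

\section{Kinetic semigroup and comparison principle}\label{sec3}

Let $B$ be a standard Brownian motion in $\R^d$, and let $p_\tau=(p_1)_{\sqrt\tau}$ be the Gaussian density of $\sqrt2(\int_0^\tau B_s\dif s,B_\tau)$. With $Z^z_\tau:=\Gamma_\tau z+\sqrt2(\int_0^\tau B_s\dif s,B_\tau)$, put
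$$
P_\tau G(z):=\mathbf E\,G(Z^z_\tau)=(p_\tau*G)(\Gamma_\tau z),\qquad
\sI_\lambda G(t):=\int_0^t\e^{-\lambda\tau}P_\tau G(t-\tau)\dif\tau,\qquad\sI:=\sI_0.
$$
The equation $\sL u=G$ always means $u=P_tu(0)+\sI G$. By Fubini's theorem it implies $\sL(\e^{\lambda t}u)=\e^{\lambda t}(G+\lambda u)$ for every constant $\lambda$. In particular $u=\sI_\lambda(G+\lambda u)$ if $u(0)=0$.

\subsection{Kernel and Schauder estimates}

\begin{lemma}\label{kernel}
For $k\in\{0,1\}$, $j\ge-1$ and $\tau\in(0,T]$ there are Schwartz functions $\psi^k$ and $\psi^{k,j,\tau}$ such that
\begin{align}
\nabla^kP_\tau G(z)&=\tau^{-k/2}\,(\psi^k_{\sqrt\tau}*G)(\Gamma_\tau z),\label{K1}\\
\nabla^k\cR_jP_\tau G(z)&=2^{jk}\,(\psi^{k,j,\tau}_{2^{-j}}*G)(\Gamma_\tau z).\label{K2}
\end{align}
For some $c>0$, every Schwartz norm of $\psi^{k,j,\tau}$ is $O(\e^{-c\tau4^j})$.
\end{lemma}

\begin{proof}
For \eqref{K1} take $\psi^0=p_1$ and $\psi^1=(\nabla_v+\nabla_x)p_1$. For \eqref{K2}, note that $P_\tau$ sends the plane wave of frequency $(\xi,\eta)$ to the plane wave of frequency $(\xi,\eta+\tau\xi)$, multiplied by $\exp(-\int_0^\tau|\eta+s\xi|^2\dif s)$. Put $\sigma=\tau4^j$ and $\eta'=\eta+\sigma\xi$. After rescaling we find that, for $j\ge0$, \eqref{K2} holds for the function whose Fourier multiplier is
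$$
(\xi,\eta)\longmapsto(\mathrm i\eta')^k\,\phi_0(\xi,\eta')\exp\Big(-\int_0^\sigma|\eta'-s\xi|^2\dif s\Big).
$$
The integral is at least $c(\sigma|\eta'|^2+\sigma^3|\xi|^2)$. On the support of $\phi_0$ and for $\sigma\ge1$, it is therefore at least $c'\sigma$. The support has diameter $O(1+\sigma)$, and each derivative costs a power of $1+\sigma$. This proves the bound. For $j=-1$ replace $\phi_0$ by $\phi_{-1}(2^{-a}\,\cdot)$ and use $\sigma\le T$.
\end{proof}

\begin{lemma}\label{Schauder}
\begin{enumerate}[(i)]
\item If $\sL u=G$, then for $k=0,1$ and $0<\tau\le t$,
\begin{equation}\label{time}
|\nabla^ku(t,z)-\nabla^ku(t-\tau,\Gamma_\tau z)|\lesssim\|u\|_{2-\alpha,h}\,h(z)\tau^{\frac{2-\alpha-k}2}+\int_0^\tau|\nabla^kP_sG(t-s)(z)|\dif s.
\end{equation}
\item We have $\|P_t\varphi\|_{\gamma,h}+\tn{P_t\varphi}_h\lesssim\|\varphi\|_{\gamma,h}$ and $\tn{\sI G}_h\lesssim\|G\|_{-\alpha,h}$.
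\end{enumerate}
\end{lemma}

\begin{proof}
An affine function $q$ of $v$ alone satisfies $P_\tau q=q$, and $\cR_jq=0$ for $j\ge0$.

(i) Write $u(t)=P_\tau u(t-\tau)+\int_0^\tau P_sG(t-s)\dif s$. Let $q$ be the first order Taylor polynomial in $v$ of $u(t-\tau)$ at $\Gamma_\tau z$. Then $\nabla^kP_\tau q(z)=\nabla^ku(t-\tau,\Gamma_\tau z)$. By \eqref{K1} and Lemma \ref{Taylor}, the quantity $\nabla^kP_\tau(u(t-\tau)-q)(z)$ is bounded by the first term on the right of \eqref{time}.

(ii) For $j\ge0$, subtract from $\varphi$ its Taylor polynomial in $v$ at $\Gamma_tz$. Then \eqref{K2} and Lemma \ref{Taylor} give $|\cR_jP_t\varphi(z)|\lesssim2^{-j\gamma}h(z)\|\varphi\|_{\gamma,h}$. The case $j=-1$ is clear. Next, \eqref{K2} and \eqref{test1} give
$$
|\cR_j\sI G|\lesssim\|G\|_{-\alpha,h}\,h\,2^{j\alpha}\int_0^\infty\e^{-c\tau4^j}\dif\tau\lesssim\|G\|_{-\alpha,h}\,h\,2^{-j(2-\alpha)}.
$$
The time increments are controlled by (i), because $\gamma>2-\alpha$ and $|\nabla^kP_sG|\lesssim\|G\|_{-\alpha,h}\,h\,s^{-(k+\alpha)/2}$ by \eqref{K1} and \eqref{test1}.
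\end{proof}

\subsection{Comparison principle}

\begin{lemma}\label{comparison}
Let $u$, $\nabla u$ and $g\ge0$ be continuous, let $G$ be a measurable function, and let all four have polynomial growth. Suppose that $\sL u=G$, that $u(0)\le0$, and that $G\le C_0|\nabla u|-gu$ for a constant $C_0\ge0$. Then $u\le0$.
\end{lemma}

\begin{proof}
Let $\Phi=\e^{Kt}\jz^p$. Choose $p$ so that $u/\Phi\to0$ at infinity. By \eqref{weight2} we can then choose $K$ so that $\sL\Phi>C_0|\nabla\Phi|$. Suppose that $\eta:=\sup u/\Phi>0$. The supremum is attained at some $(t,z)$ with $t>0$. The function $u-\eta\Phi$ is nonpositive, and it vanishes at $(t,z)$ together with its $v$-gradient. Duhamel's formula on $[t-\tau,t]$ gives
$$
0\le\int_0^\tau P_s\big(C_0|\nabla u|-gu-\eta\sL\Phi\big)(t-s)(z)\dif s.
$$
Dividing by $\tau$ and letting $\tau\to0$, we obtain $0\le\eta\,(C_0|\nabla\Phi|-g\Phi-\sL\Phi)(t,z)<0$, a contradiction.
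\end{proof}

\section{Well-posedness of the singular equation}\label{sec4}

\subsection{Paracontrolled solutions}

Given the data, put
$$
Y:=\sI b,\qquad F:=P_t\varphi+\sI f,\qquad H:=\Theta+b\circ\nabla P_t\varphi.
$$
The last resonant series converges absolutely since $\gamma>1+\alpha$. In expressions such as $w\prec Y$ or $w\cdot\nabla\cR_jY$, the index of $w$ is contracted with that of $Y$. The following is \cite[Definition 4.1]{HZZZ}, except that we do not fix the weight in advance.

\begin{definition}\label{def}
Let $u\in\mS^{2-\alpha}_{T,a}(\rho)$ for some weight $\rho$, and put $w=\nabla u$. We call $u$ a \emph{paracontrolled solution} of \eqref{PDE} if $u^\sharp:=u-F-w\prec Y$ belongs to $\mC^{3-2\alpha}_{T,a}(\rho')$ for some weight $\rho'$, and
\begin{equation}\label{sharp}
u^\sharp=\sI(w\succ b+b\circ w)+\sI(w\prec b)-w\prec Y,
\end{equation}
where
\begin{equation}\label{reso}
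b\circ w:=b\circ\nabla u^\sharp+b\circ(\nabla w\prec Y)+\Xi\cdot w+\mathrm{com}(w,\nabla Y,b)+H.
\end{equation}
\end{definition}

Here $\mathrm{com}(w,V,b)$ is the continuous extension of $(w\prec V)\circ b-w(V\circ b)$. Explicitly,
$$
\mathrm{com}(w,\nabla Y,b)=\sum_{|i-j|\le1}\cR_ib\cdot\big(\cR_j(w\prec\nabla Y)-w\cdot\nabla\cR_jY\big),
$$
and this series converges absolutely by \eqref{fr2}, because $2\delta>\alpha$.

For a vector field $w$ and a sequence $e=(e_j)_{j\ge-1}$ of vector fields, define
\begin{equation}\label{B}
\cB(w,e):=w\prec b+w\succ b+\Xi\cdot w+\sum_{|i-j|\le1}\cR_ib\cdot e_j,
\end{equation}
where $\Xi\cdot w$ is given by Bony's decomposition. The sequence of interest is
\begin{equation}\label{e}
e_j(U,w):=\nabla\cR_jU-w\cdot\nabla\cR_jY.
\end{equation}
If $\bb$ is smooth and $w=w_0+\nabla U$, the last sum in \eqref{B} for this sequence is $b\circ\nabla U-\Xi\cdot w$. Hence
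\begin{equation}\label{smooth}
\cB(w,e(U,w))+b\circ w_0=b\cdot w\qquad\text{for smooth }\bb.
\end{equation}

\begin{lemma}\label{reform}
Let $u$ and $u^\sharp$ have the regularity required in Definition \ref{def}. Put $U=u-F$, $w=\nabla u$ and $e=e(U,w)$. Then $|e_j|\le2^{-2\delta j}h$ for some weight $h$, and \eqref{sharp} is equivalent to
\begin{equation}\label{U}
U=\sI\big(\cB(w,e)+H\big).
\end{equation}
\end{lemma}

\begin{proof}
Differentiating $U=u^\sharp+w\prec Y$ gives
$$
e_j=\cR_j\nabla u^\sharp+\cR_j(\nabla w\prec Y)+\big(\cR_j(w\prec\nabla Y)-w\cdot\nabla\cR_jY\big).
$$
Up to weights, each term is $O(2^{-2\delta j})$. For the first this is \eqref{Bern}. For the second use $S_{i-1}\nabla w=O(2^{i\alpha})$ and $\cR_iY=O(2^{-i(2-\alpha)})$. For the third use Lemma \ref{Taylor} and \eqref{fr2}. Multiplying by $\cR_ib$ and summing over $|i-j|\le1$, we see that \eqref{reso} equals $\sum\cR_ib\cdot e_j+\Xi\cdot w+H$. Now add $w\prec Y$ to both sides of \eqref{sharp}.
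\end{proof}

\subsection{The damped equation}

Let $\Lambda$ be the weight \eqref{Lambda} with $M\ge1$, and put
$$
\mu_j:=2^{-j}\Lambda,\qquad\eps:=M^{-\delta}\|\bb\|.
$$
In this subsection $\bb$ is any enhanced drift, and no constant depends on $M$. By the choice of $\Lambda$ and Lemma \ref{Schauder},
\begin{equation}\label{small}
\|b\|_{-\alpha,\Lambda^\delta}+\|\Xi\|_{1-2\alpha,\Lambda^{2\delta}}\le\eps,\qquad|\nabla\cR_jY|\lesssim\eps\mu_j^\delta.
\end{equation}

For a weight $m$ we define three Banach spaces. In each case the norm is the least $N$ for which the stated bounds hold.
\begin{itemize}
\item $w\in\mW(m)$ if $|w|\le Nm$ and, for $0\le\tau\le t$ and $|y|_a\le1$,
$$
|w(t-\tau,\Gamma_\tau z+y)-w(t,z)|\le N\,(m\Lambda^\delta)(z)\,(\sqrt\tau+|y|_a)^\delta.
$$
\item $e\in\mE(m)$ if $|e_j|\le Nm\min(\mu_j^\delta,\mu_j^{2\delta})$ for all $j$.
\item $G\in\mH(m)$ if $|\psi_r*G|\le N\|\psi\|\,\omega_r$ for all $\psi$ and $r$, where
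$$
\omega_r:=m\Lambda\big(1+(r\Lambda)^{1-2\alpha}\big).
$$
\end{itemize}
By Lemma \ref{Taylor} and \eqref{test1},
\begin{equation}\label{emb}
\|\nabla u\|_{\mW(m)}\lesssim\|\nabla u\|_m+\tn u_{m\Lambda^\delta},\qquad
\|G\|_{\mH(m)}\lesssim\min\big\{\|G\|_{m\Lambda},\|G\|_{1-2\alpha,m\Lambda^{2\delta}}\big\}.
\end{equation}

The first lemma says that $\cB(w,e)$ looks like $w(t,z)\cdot b$ near the point $z$.

\begin{lemma}\label{product}
Let $N=\|w\|_{\mW(m)}+\|e\|_{\mE(m)}$. Then
$$
|\psi_r*\cB(w,e)-w\cdot(\psi_r*b)|\lesssim\eps N\|\psi\|\,\omega_r.
$$
Only the increments with $\tau=0$ in the norm of $w$ are needed.
\end{lemma}

\begin{proof}
Fix $(t,z)$ and omit $t$. We have $\cB(w,e)-w(z)\cdot b=\sum_jG_j+R$, where
\begin{align*}
G_j&=(S_{j-1}w-w(z))\cdot\cR_jb+\cR_jw\cdot S_{j-1}b+S_{j-1}w\cdot\cR_j\Xi,\\
R&=\sum_j\cR_jw\cdot S_{j+2}\Xi+\sum_{|i-j|\le1}\cR_ib\cdot e_j.
\end{align*}
The Fourier transform of $G_j$ is supported in $\cA_j$. By \eqref{fr1} with $h=Nm\Lambda^\delta$ and by \eqref{small},
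$$
|G_j(z-y)|\lesssim\eps N\,(m\Lambda^{2\delta})(z)\,2^{j(2\alpha-1)}(1+2^j|y|_a)(1+|y|_a)^n.
$$
By Lemma \ref{test}, these terms contribute at most $C\eps N\|\psi\|\,m\Lambda(r\Lambda)^{1-2\alpha}$. For $R$ we use
$$
|\cR_jw|\lesssim Nm\min(1,\mu_j^\delta),\qquad|S_{j+2}\Xi|\lesssim\eps\Lambda\mu_j^{1-2\alpha},\qquad|\cR_jb|\le\eps\Lambda\mu_j^{-\alpha}.
$$
These give
$$
|R|\lesssim\eps Nm\Lambda\sum_j\min(\mu_j^{1-2\alpha},\mu_j^{2-3\alpha})\lesssim\eps Nm\Lambda,
$$
because $1-2\alpha<0<2-3\alpha$.
\end{proof}

The second lemma transfers this local description through the damped operator.

\begin{lemma}\label{dS}
Suppose that $\eps\|w\|_{\mW(m)}\le A$ and that, for all $\psi$ and $r$,
\begin{equation}\label{hyp}
|\psi_r*G-w\cdot(\psi_r*b)|\le A\|\psi\|\,\omega_r.
\end{equation}
Then the problem $\sL U=G-\Lambda^2U$, $U(0)=0$, has a unique solution $U=:\cK G$ of polynomial growth. It satisfies
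\begin{gather}
\|U\|_{m/\Lambda}+\tn U_{m\Lambda^\delta}+\|\nabla U\|_{\mW(m)}+\|e(U,w)\|_{\mE(m)}\lesssim A,\label{dS1}\\
|\nabla^k\cR_jU-w\cdot\nabla^k\cR_jY|\lesssim A\,2^{j(k-2)}m\Lambda(1+\mu_j^{1-2\alpha}),\qquad k=0,1.\label{dS2}
\end{gather}
\end{lemma}

\begin{proof}
We may take $A=1$. By \eqref{hyp}, \eqref{test1} and \eqref{small},
\begin{equation}\label{G}
|\psi_r*G|\lesssim\|\psi\|\,m\Lambda\big(1+(r\Lambda)^{-\alpha}\big).
\end{equation}

({\sc Step 1}) \emph{Construction and size of $U$.} The difference of two solutions is continuous together with its $v$-gradient, by Lemma \ref{Schauder}. So it vanishes, by Lemma \ref{comparison}.

By \eqref{K1} and \eqref{G} we have $|\sI G|\lesssim m\Lambda$. Define
$$
Q(t,z):=\mathbf E\int_0^t\exp\Big(-\int_0^s\Lambda^2(Z^z_\tau)\dif\tau\Big)(\Lambda^2\sI G)(t-s,Z^z_s)\dif s.
$$
By the Markov property, this Feynman--Kac functional satisfies $Q=\sI(\Lambda^2\sI G-\Lambda^2Q)$. Thus $U=\sI G-Q$ is a solution, and $|U|\lesssim m\Lambda^3$.

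To improve this bound, fix $z$ and freeze the damping at $\lambda=\Lambda(z)^2$:
$$
U=\sI_\lambda G+\sI_\lambda\big((\lambda-\Lambda^2)U\big).
$$
At the point $z$, \eqref{K1} and \eqref{G} give
$$
|\sI_\lambda G|\lesssim m\Lambda\int_0^\infty\e^{-\lambda\tau}\big(1+(\lambda\tau)^{-\alpha/2}\big)\dif\tau\lesssim m/\Lambda.
$$
At the same point, \eqref{weight} gives
$$
\big|\sI_\lambda\big((\lambda-\Lambda^2)U\big)\big|\lesssim\|U\|_{m\Lambda^q}\,m\Lambda^{q+2}\int_0^\infty\e^{-\lambda\tau}\sqrt\tau\,\dif\tau\lesssim\|U\|_{m\Lambda^q}\,m\Lambda^{q-1}.
$$
Hence $\|U\|_{m\Lambda^{q-1}}\lesssim1+\|U\|_{m\Lambda^q}$ for $q=3,2,1,0$, and so $|U|\lesssim m/\Lambda$. It follows that $U=\sI G'$, where $G':=G-\Lambda^2U$ again satisfies \eqref{hyp} and \eqref{G} up to a constant.

({\sc Step 2}) \emph{Regularity.} By \eqref{K2} and \eqref{G},
$$
|\nabla^k\cR_jU|\lesssim2^{j(k-2)}m\Lambda(1+\mu_j^{-\alpha}).
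$$
We use this where $\mu_j\le1$, and we use \eqref{Bern} with Step 1 where $\mu_j>1$. The result is
\begin{equation}\label{blocks}
|\nabla^k\cR_jU|\lesssim2^{jk}\,m\Lambda^{-1}\min(1,\mu_j^{2-\alpha}),\qquad k=0,1.
\end{equation}
Therefore $\|U\|_{2-\alpha,m\Lambda^\delta}\lesssim1$, and summing over $j$ gives $|\nabla U|\lesssim m$.

The time increments of $\nabla^kU$ must be shown to be $O(m\Lambda^\delta\tau^{(2-\alpha-k)/2})$. Where $\tau\Lambda^2\le1$, this follows from \eqref{time}, since \eqref{K1} and \eqref{G} give $|\nabla^kP_sG'|\lesssim m\Lambda^\delta s^{-(k+\alpha)/2}$ for $s\le\tau$. Where $\tau\Lambda^2>1$, it follows from $|\nabla^kU|\lesssim m\Lambda^{k-1}$. Thus $\tn U_{m\Lambda^\delta}\lesssim1$, and $\|\nabla U\|_{\mW(m)}\lesssim1$ by \eqref{emb}.

({\sc Step 3}) \emph{The expansion.} Let $r=2^{-j}$. By \eqref{K2}, the difference in \eqref{dS2} at $(t,z)$ equals
$$
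2^{jk}\int_0^t\Big(\psi^{k,j,\tau}_r*G'-w(t,z)\cdot(\psi^{k,j,\tau}_r*b)\Big)(t-\tau,\Gamma_\tau z)\,\dif\tau.
$$
If $w(t,z)$ is replaced by $w(t-\tau,\Gamma_\tau z)$, the integrand is $O(\e^{-c\tau4^j}\omega_r)$ by \eqref{hyp}. The replacement itself costs at most a constant times
$$
\|w\|_{\mW(m)}\,m\Lambda^\delta\tau^{\delta/2}\cdot\eps\Lambda^\delta2^{j\alpha}\e^{-c\tau4^j}\le m\Lambda\,\mu_j^{1-2\alpha}\,(\tau4^j)^{\delta/2}\e^{-c\tau4^j}.
$$
Integration in $\tau$ gives \eqref{dS2}.

For $k=1$, \eqref{dS2} reads $|e_j(U,w)|\lesssim m(\mu_j+\mu_j^{2\delta})$, which is $O(m\mu_j^{2\delta})$ where $\mu_j\le1$. Where $\mu_j>1$, \eqref{blocks} and \eqref{small} give $|e_j(U,w)|\lesssim m\mu_j^\delta$. This completes \eqref{dS1}.
\end{proof}

\begin{proposition}\label{damped}
Let $\|\bb\|<\ell$, and let $M$ be large in terms of $\ell$ and the bound on the exponents of the weights. For $w_0\in\mW(m)$ and $G\in\mH(m)$ there is a unique function $U=:\cG(w_0,G)$ of polynomial growth such that $w:=w_0+\nabla U\in\mW(m)$, $e:=e(U,w)\in\mE(m)$ and
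\begin{equation}\label{deq}
\sL U=\cB(w,e)+G-\Lambda^2U,\qquad U(0)=0.
\end{equation}
The map $\cG$ is linear, and
\begin{equation}\label{dest}
\|U\|_{m/\Lambda}+\tn U_{m\Lambda^\delta}\lesssim\|w_0\|_{\mW(m)}+\|G\|_{\mH(m)}.
\end{equation}
In the corresponding operator norm, $\cG$ is a Lipschitz function of $\bb$ on $\{\|\bb\|<\ell\}$.
\end{proposition}

\begin{proof}
For $X=(w,e)$ in $\mW(m)\times\mE(m)$ put
$$
\cT_\bb X:=\big(\nabla\cK\cB X,\ e(\cK\cB X,w)\big),\qquad X_0:=\big(w_0+\nabla\cK G,\ e(\cK G,0)\big).
$$
The problem is equivalent to
$$
X=X_0+\cT_\bb X,\qquad U=\cK(\cB X+G).
$$
Lemmas \ref{product} and \ref{dS} give $\|\cT_\bb\|\le CM^{-\delta}\|\bb\|$, which is at most $\frac12$ for large $M$. Lemma \ref{dS} with $w=0$ gives $\|X_0\|\lesssim\|w_0\|_{\mW(m)}+\|G\|_{\mH(m)}$. So $X=(1-\cT_\bb)^{-1}X_0$, and \eqref{dest} follows from the same two lemmas.

Finally, $\cB$ and $Y$ are linear in $\bb$, while $\cK$ and $X_0$ do not involve $\bb$. Hence $\cT_\bb-\cT_{\bb'}=\cT_{\bb-\bb'}$ and $\|X-X'\|\lesssim\|\bb-\bb'\|\,\|X_0\|$. The Lipschitz bound now follows from
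$$
U-U'=\cK\cB_{\bb-\bb'}X+\cK\cB_{\bb'}(X-X').\qedhere
$$
\end{proof}

The spaces $\mW(m)$, $\mE(m)$, $\mH(m)$ increase with $m$. By uniqueness, $\cG$ is therefore the same for all the weights under consideration.

\subsection{Removing the damping}

For a continuous function $U$ with $\|U\|_h<\infty$ define
$$
\Pi U:=\cG(0,\Lambda^2U).
$$
By \eqref{emb} and \eqref{dest} with $m=h\Lambda$,
\begin{equation}\label{Pi}
\|\Pi U\|_h+\tn{\Pi U}_{h\Lambda^{1+\delta}}\lesssim\|U\|_h.
\end{equation}

\begin{proposition}\label{series}
Let $\bb$ be renormalized with $\|\bb\|<\ell$, and fix $M$ sufficiently large. With constants depending on $\ell$ and $M$, the following hold for each weight $h$ under consideration.
\begin{enumerate}[(i)]
\item The operator $\Pi$ preserves positivity, and $\sum_{i\ge0}\Pi^ih\lesssim h\Lambda^2$.
\item If $U=\Pi U$ and $\|U\|_h<\infty$, then $U=0$.
\item If $U_0$ is continuous and $\|U_0\|_h<\infty$, then $U=U_0+\Pi U$ has a continuous solution with
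$$
\|U\|_{h\Lambda^2}+\tn{U-U_0}_{h\Lambda^{3+\delta}}\lesssim\|U_0\|_h.
$$
\end{enumerate}
\end{proposition}

\begin{proof}
(i) By Proposition \ref{damped}, $\Pi$ depends continuously on $\bb$ as an operator for the norm $\|\cdot\|_h$. Positivity, and bounds on finite sums $\sum_{i\le I}\Pi^ih$, thus pass to limits. So we may assume that $\bb$ is smooth, provided that our constants depend on $\bb$ only through $\ell$.

By \eqref{smooth},
\begin{equation}\label{Pieq}
(\sL-b\cdot\nabla+\Lambda^2)\Pi U=\Lambda^2U,\qquad\Pi U(0)=0.
\end{equation}
Since $b$ is now bounded, Lemma \ref{comparison} shows that $\Pi$ preserves positivity.

Let $\Psi_0:=h\Lambda^2$ and $m:=\Psi_0/\jz$. By \eqref{weight2}, $\|\nabla\Psi_0\|_{\mW(m)}\lesssim1$ and $|\cR_j\nabla\Psi_0|\lesssim2^{-j}m$. The second bound and \eqref{small} give $|b\circ\nabla\Psi_0|\lesssim\eps m\Lambda^\delta\lesssim m\Lambda$. Put
$$
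\chi:=\cG(\nabla\Psi_0,\,b\circ\nabla\Psi_0).
$$
By \eqref{smooth} and \eqref{dest},
$$
\sL\chi=b\cdot\nabla(\Psi_0+\chi)-\Lambda^2\chi,\qquad|\chi|\le\frac{C\Psi_0}{\Lambda\jz},
$$
with $C$ independent of $M$. We take $M\ge2C$, so that $|\chi|\le\Psi_0/2$. The assumption $\kappa_1\le1-\alpha$ gives $\Lambda\le M\jz$, and hence $\Lambda^2|\chi|\le CM\Psi_0$. Consequently, for a constant $K$ of order $M$, the function $\Psi:=\e^{Kt}(\Psi_0+\chi)$ satisfies
$$
(\sL-b\cdot\nabla)\Psi=K\Psi+\e^{Kt}(\sL\Psi_0-\Lambda^2\chi)\ge\Psi.
$$
In other words, $(\sL-b\cdot\nabla+\Lambda^2)\Psi\ge\Lambda^2(\Psi+\Lambda^{-2}\Psi)$. Comparing with \eqref{Pieq} by Lemma \ref{comparison}, we get $\Pi(\Psi+\Lambda^{-2}\Psi)\le\Psi$, that is,
$$
\Pi(\Lambda^{-2}\Psi)\le\Psi-\Pi\Psi.
$$
Apply $\Pi^{i-1}$ and sum over $i$. Since $h\le2\Lambda^{-2}\Psi$,
$$
\sum_{i=1}^I\Pi^ih\le2(\Psi-\Pi^I\Psi)\le2\Psi\le3\e^{KT}h\Lambda^2.
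$$

(ii) By (i), $|U|=|\Pi^iU|\le\|U\|_h\,\Pi^ih$, and the right side tends to zero pointwise.

(iii) By (i), the partial sums $U_I=\sum_{i\le I}\Pi^iU_0$ converge pointwise to a function $U$, and $\|U_I\|_{h\Lambda^2}\lesssim\|U_0\|_h$. The functions $U_I-U_0=\Pi U_{I-1}$ are locally equicontinuous by \eqref{Pi}. So the convergence is locally uniform, and therefore holds in the norm $\|\cdot\|_{h\Lambda^2\jz}$. Since $\Pi$ is bounded for this norm, $U=U_0+\Pi U$. The remaining estimate is \eqref{Pi}.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{main}]
Let $m=\jz^{\kappa_2}$, and fix $M$ as in Proposition \ref{series}. By Lemma \ref{Schauder} and \eqref{small},
$$
|b\circ\nabla P_t\varphi|\lesssim\eps\|\varphi\|_{\gamma,m}\,m\Lambda^\delta\sum_j2^{j(1+\alpha-\gamma)}.
$$
Together with Lemma \ref{Schauder} and \eqref{emb}, this gives
\begin{equation}\label{data}
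\tn F_m+\|\nabla F\|_{\mW(m)}+\|H\|_{\mH(m)}\lesssim D.
\end{equation}
Put $U_0:=\cG(\nabla F,H)$. By \eqref{dest}, $\|U_0\|_{m/\Lambda}+\tn{U_0}_{m\Lambda^\delta}\lesssim D$.

{\bf (Existence)} Proposition \ref{series}(iii) with $h=m/\Lambda$ provides $U$ such that
\begin{equation}\label{fix}
U=U_0+\Pi U=\cG(\nabla F,H+\Lambda^2U),\qquad\|U\|_{m\Lambda}+\tn U_{m\Lambda^{2+\delta}}\lesssim D.
\end{equation}
Let $u=F+U$ and $w=\nabla u$. The two damping terms in \eqref{deq} cancel, so \eqref{U} holds. By \eqref{dS2} with $k=0$, and by \eqref{fr2}, both terms on the right of
$$
\cR_ju^\sharp=(\cR_jU-w\cdot\cR_jY)-\big(\cR_j(w\prec Y)-w\cdot\cR_jY\big)
$$
are bounded by $2^{-j(3-2\alpha)}$ times a weight. By Lemma \ref{reform}, $u$ is a paracontrolled solution. Since $\delta>\frac13$, the exponent of the weight $m\Lambda^{4+\delta}$ is
\begin{equation}\label{exp}
\kappa_2+(1+4/\delta)\kappa_1\le\kappa_2+13\kappa_1\le\kappa_3.
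\end{equation}
Thus \eqref{bound} follows from \eqref{data} and \eqref{fix}.

{\bf (Uniqueness)} Let $u$ be any paracontrolled solution, and let $U,w,e$ be as in Lemma \ref{reform}. By that lemma and Lemma \ref{Taylor}, there is a weight $h$ for which $e\in\mE(h)$ and $w$ satisfies the bounds defining $\mW(h)$ with $\tau=0$. Apply Lemma \ref{product} with $M=1$ and with $\psi_r$ the kernel of $\cR_j$. It shows that $\cB(w,e)\in\mC^{-\alpha}_{T,a}(\rho)$ for some weight $\rho$. Then \eqref{U}, Lemma \ref{Schauder} and \eqref{emb} give $w\in\mW(h)$, after increasing the exponent of $h$.

None of these exponents depends on $M$. Given two solutions, we may therefore choose $M$ large enough to cover the weights of both. For each of them, \eqref{U} is the same as \eqref{deq} with $w_0=\nabla F$ and $G=H+\Lambda^2U$. So $U=U_0+\Pi U$ by the uniqueness in Proposition \ref{damped}. The difference of the two solutions is then fixed by $\Pi$, and it vanishes by Proposition \ref{series}(ii).

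{\bf (Stability)} Let primes refer to the second set of data, and let $D_1$ be the bracket on the right of \eqref{stab}. As in \eqref{data},
$$
\tn{F-F'}_m+\|\nabla(F-F')\|_{\mW(m)}+\|H-H'\|_{\mH(m)}\lesssim D_1.
$$
By \eqref{fix} we have $U-U'=U_1+\Pi'(U-U')$, where
$$
U_1:=(\cG-\cG')(\nabla F,H+\Lambda^2U)+\cG'\big(\nabla(F-F'),H-H'\big).
$$
Proposition \ref{damped}, used with the weight $m\Lambda^2$, gives $\|U_1\|_{m\Lambda}+\tn{U_1}_{m\Lambda^{2+\delta}}\lesssim D_1$. Parts (ii) and (iii) of Proposition \ref{series} then give $\tn{U-U'}_{m\Lambda^{4+\delta}}\lesssim D_1$. In view of \eqref{exp}, this proves \eqref{stab}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{approx}]
Let $u_n$ be the paracontrolled solution for the $n$-th set of data. By \eqref{smooth} and \eqref{U}, it solves $\sL u_n=b_n\cdot\nabla u_n+f_n$ with the ordinary product. By Lemma \ref{comparison}, it is the classical solution.

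Since $\rho_1$ vanishes at infinity, the assumptions on $\varphi_n$ give $\|\varphi_n-\varphi\|_{1/\rho_2}\to0$. Interpolating on each block, we get $\varphi_n\to\varphi$ in $\bC^{\gamma'}_a(\rho_2)$ for every $\gamma'\in(1+\alpha,\gamma)$. It remains to apply \eqref{stab} with $\gamma'$ in place of $\gamma$.
\end{proof}

\end{document}
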